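\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{invariant}[definition]{Invariant}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\bis}{\sim}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\src}{\mathit{src}}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\New}{\mathit{New}}
\newcommand{\Bottom}{\mathit{Bottom}}
\newcommand{\inert}{\mathit{inert}}
\newcommand{\cover}{\mathit{cover}}
\newcommand{\refine}{\mathsf{refine}}
\newcommand{\Split}{\mathsf{split}}
\newcommand{\update}{\mathsf{update}}

\title{\bf Branching bisimilarity in $O(m\log n)$ time\\ without restabilisation}
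\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Jansen, Groote, Keiren and Wijs proved that branching bisimilarity on a labelled transition system with $n$ states and $m$ transitions can be computed in $O(m\log n)$ time.
Their algorithm, and a later one by Groote and Jansen, keep the blocks of a partition stable under an auxiliary partition, and restoring this stability is the most intricate part of both.
We prove the same bound with an algorithm that has no stability to restore.
It groups all states by their immediate transitions, as one would for strong bisimilarity, and reads its splitters off these groups and a partition of the transitions.
The main loop performs one two-way split per iteration, in any order, and its correctness rests on one invariant.
The algorithm is deterministic and uses linear space.
\end{abstract}

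\section{Introduction}

Branching bisimilarity \cite{GW96} identifies states of a labelled transition system (LTS) that offer the same choices, disregarding internal steps that resolve no choice.
It is widely used to shrink a state space before analysing it, so the cost of computing it matters.
For $n$ states and $m$ transitions, the best known bound is $O(m\log n)$, regardless of the number of actions.
It is due to Jansen, Groote, Keiren and Wijs \cite{JGKW19}.

Their algorithm refines a partition of the states into blocks, and keeps the blocks stable under a partition of the transitions into bunches.
When a bunch is divided, blocks are split under a primary and then a secondary splitter, with the help of marked transitions.
A split may create \emph{new bottom states}, that is, states whose last internal step within their own block has just been cut.
These are separated by a further split, and their block is then stabilised again under every bunch it has a transition in.
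The correctness proof uses six invariants.
The more recent algorithm of Groote and Jansen \cite{GJ25} has simpler data structures and merges the successive splits into one four-way split.
It still has a separate procedure for stabilising new bottom states.

\paragraph{Contributions.}
We give a shorter proof of the $O(m\log n)$ bound (Theorem~\ref{thm:main}) by means of a simpler algorithm.

The algorithm of Paige and Tarjan for strong bisimilarity \cite{PT87} maintains a coarse partition and a fine one, where states in the same fine class have transitions into the same coarse classes.
Earlier $O(m\log n)$ algorithms adapt this relationship to internal steps, so that the fine partition never separates branching bisimilar states.
We leave the relationship as it is.
Our fine classes, called \emph{groups}, treat the internal action like any other, and they may separate branching bisimilar states.
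It is the \emph{coarse} partition that converges to branching bisimilarity.

Two observations make this work.
First, a group of bottom states is a sound splitter: the states that can reach it by internal steps within their block are not branching bisimilar to those that cannot.
Second, since every state is in a group from the start, a new bottom state has been classified before it becomes one.
Nothing has to be stabilised when it appears, and we only adjust some counters.

As a result there are no bunches, no primary and secondary splitters, no marked transitions, no multi-way splits of blocks and no restabilisation.
We retain one device of the earlier algorithms, a pair of searches run in lockstep, and we prove its properties here.
The proof relies on two elementary facts about branching bisimilarity, stated in Section~\ref{sec:prelim}, and on linear-time algorithms for sorting and for strongly connected components.
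We have not implemented the algorithm and make no claim about its speed in practice.

\paragraph{Historical overview.}
Kanellakis and Smolka \cite{KS90} computed strong bisimilarity by partition refinement in $O(mn)$ time.
Paige and Tarjan \cite{PT87} reached $O(m\log n)$ for unlabelled transitions, using counters and Hopcroft's rule of processing the smaller half \cite{Hop71}.
Valmari \cite{Val09}, building on work with Lehtinen \cite{VL08}, extended this bound to LTSs by also partitioning the transitions.
Our upkeep of groups is the Paige--Tarjan refinement step, and our use of refinable partitions of transitions follows \cite{VL08,Val09}.

For branching bisimilarity, Groote and Vaandrager \cite{GV90} obtained $O(mn)$.
The removal of internal cycles and the characterisation of stability by bottom states are theirs.
Groote, Jansen, Keiren and Wijs \cite{GW16,JK16,GJKW17} obtained $O(m(\log|\Act|+\log n))$.
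From that work we take the two searches in lockstep and the idea of charging a failed test to a new bottom state.
The closest results to ours are \cite{JGKW19,GJ25}, discussed above.
Our slices are a plainer form of the block-bunch-slices of \cite{JGKW19}.

Another line of work compares states by signatures \cite{BO03}.
Blom and van de Pol \cite{BP09} use one-step pre-signatures that include internal steps.
They also use the fact that equivalent states have the same pre-signature if neither has an internal step to an equivalent state.
Our groups are closely related to this idea.
Martens and Laveaux \cite{ML26} combine signatures with the smaller-half rule.
As far as we know, none of these signature algorithms has been shown to run in $O(m\log n)$ time.

\paragraph{Overview of the article.}
Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:algorithm} contains the algorithm, its correctness proof and the derivation of the time bound from the costs of its two subroutines.
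These subroutines are treated in Sections~\ref{sec:split} and~\ref{sec:impl}.

\section{Branching bisimilarity}\label{sec:prelim}

\begin{definition}[Labelled transition system]
An \emph{LTS} $A=(S,\Act,\to)$ consists of a non-empty set $S$ of $n$ states, a finite set $\Act$ of actions containing the internal action $\tau$, and a set ${\to}\subseteq S\times\Act\times S$ of $m$ transitions, written $s\step{a}s'$.
\end{definition}

For $X\subseteq S$, let $\In(X)$ and $\Out(X)$ be the sets of transitions whose target, respectively source, lies in $X$.
The \emph{weight} of $X$ is
\[
w(X)=|X|+|\In(X)|+|\Out(X)|.
\]
Weight is additive over disjoint sets, and $w(S)=n+2m$.
For a set $T$ of transitions, $\src(T)$ is the set of their sources.

\begin{definition}[Branching bisimilarity]\label{def:bb}
A symmetric relation $\mathcal R$ on $S$ is a \emph{branching bisimulation} if, whenever $s\mathrel{\mathcal R}t$ and $s\step{a}s'$,
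\begin{enumerate}
\item[(i)] $a=\tau$ and $s'\mathrel{\mathcal R}t$, or
\item[(ii)] there is a path $t\step{\tau}\cdots\step{\tau}t'\step{a}t''$, with zero or more $\tau$-steps before $t'$, such that $s\mathrel{\mathcal R}t'$ and $s'\mathrel{\mathcal R}t''$.
\end{enumerate}
\emph{Branching bisimilarity}, written $\bis$, is the union of all branching bisimulations.
\end{definition}

The relation $\bis$ is itself a branching bisimulation.
We use two standard facts: $\bis$ is an equivalence \cite{Bas96}, and it has the \emph{stuttering property} \cite{GW96}, which says that if $s_0\step{\tau}\cdots\step{\tau}s_k$ and $s_0\bis s_k$, then $s_0\bis s_i$ for all $i$.

Cycles of $\tau$-transitions are removed in the usual way \cite{GV90}.
Let $q(s)$ be the strongly connected component of $s$ in the graph of $\tau$-transitions.
The \emph{contraction} of $A$ has these components as states.
It has a transition $q(s)\step{a}q(s')$ for each $s\step{a}s'$, except when $a=\tau$ and $q(s)=q(s')$.
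Thus it has no $\tau$-cycles.

\begin{lemma}\label{lem:contract}
We have $s\bis t$ in $A$ if and only if $q(s)\bis q(t)$ in the contraction.
\end{lemma}
\begin{proof}
In the disjoint union of the two systems, relate each $s$ to $q(s)$ and vice versa.
A transition $s\step{a}s'$ is matched by $q(s)\step{a}q(s')$, or by clause~(i) if that transition was omitted.
A transition of $q(s)$ stems from some $u\step{a}u'$ with $q(u)=q(s)$, and is matched by $s\step{\tau}\cdots\step{\tau}u\step{a}u'$.
Hence $s\bis q(s)$ for all $s$, and the claim follows by transitivity.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

The algorithm begins by replacing its input by the contraction.
From here on we therefore assume that there are no $\tau$-cycles.

\subsection{The essential data types}

The algorithm refines a partition $\Pi$ of $S$ into \emph{blocks}.
We write $[s]$ for the block of $s$.
All of the following notions are determined by the current $\Pi$.

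A transition $s\step{a}s'$ is \emph{inert} if $a=\tau$ and $[s]=[s']$.
We write $s\Rightarrow t$ if a possibly empty path of inert transitions leads from $s$ to $t$.
A \emph{bottom state} has no outgoing inert transition, and $\Bottom(B)$ is the set of bottom states of block $B$.
As there are no $\tau$-cycles, every state $s$ has a bottom state $b$ with $s\Rightarrow b$.
A bottom state remains one when $\Pi$ is refined.

The \emph{signature} of a state records its immediate transitions, including the inert ones:
\[
\sig(s)=\{(a,[s'])\mid s\step{a}s'\}.
\]

\begin{definition}[Groups and slices]
A \emph{group} is a maximal set of states with the same block and the same signature.
A \emph{slice} is a maximal non-empty set of transitions with the same source block, the same action and the same target block.
\end{definition}

A state $s$ is a bottom state exactly if $(\tau,[s])\notin\sig(s)$.
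So a group consists either of bottom states only, in which case we call it a \emph{bottom group}, or contains none.
Likewise, the transitions of a slice are all inert or all non-inert.
A slice $T$ is \emph{uncovered} if it is non-inert and $\src(T)$ contains no bottom state.

\subsection{Overview of the algorithm}

A block needs to be split if its bottom states disagree, or if another of its states has a non-inert transition that no bottom state can match.

\begin{definition}[Splitter]\label{def:splitter}
A subset $X$ of a block $B$ is a \emph{splitter} of $B$ if
\begin{enumerate}
\item[(S1)] $X$ is a bottom group and $B$ contains another bottom group, or
\item[(S2)] $X=\src(T)$ for an uncovered slice $T$.
\end{enumerate}
It divides $B$ into
\begin{equation}\label{eq:RU}
R=\{s\in B\mid s\Rightarrow x\text{ for some }x\in X\}
\qquad\text{and}\qquad U=B\setminus R .
\end{equation}
\end{definition}

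Both parts are non-empty.
Indeed, $R$ contains $X$, and $U$ contains $\Bottom(B)\setminus X$, which is non-empty in both cases.

Algorithm~\ref{alg:main} applies splitters in any order until none is left.
The call $\Split(B,X)$ returns a set $N\in\{R,U\}$ with $|N|\le|B|/2$.
The call $\update(B,N)$ replaces $B$ by $N$ and $B\setminus N$, and brings the groups and slices up to date.
In the time budgets, $\New$ is the set of states that are bottom states after the iteration but were not before it.

\begin{algorithm}[ht]
\caption{Computing branching bisimilarity}\label{alg:main}
\begin{algorithmic}[1]
\State Replace the LTS by its contraction \Comment{$O(m+n)$}
\State $\Pi:=\{S\}$; compute the groups and slices \Comment{$O(m+n)$}
\While{some block $B$ has a splitter $X$} \Comment{$O(1)$}
  \State $N:=\Split(B,X)$ \Comment{$O(w(N)+w(\New))$}
  \State $\update(B,N)$ \Comment{$O(w(N)+w(\New))$}
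\EndWhile
\State \Return $\Pi$
\end{algorithmic}
\end{algorithm}

\begin{example}
Consider the states $s_0,\dots,s_5$ with the transitions
\[
s_1,s_2,s_4\step{a}s_0,\qquad s_3,s_4\step{b}s_0,\qquad
s_2,s_3,s_4\step{\tau}s_1,\qquad s_5\step{\tau}s_3 .
\]
Initially there are two bottom groups, $\{s_0\}$ and $\{s_1\}$, and the splitter $\{s_0\}$ separates $s_0$ from the rest.
The slice of the two $b$-transitions is uncovered, so $\{s_3,s_4\}$ is a splitter.
It yields $R=\{s_3,s_4,s_5\}$ and $U=\{s_1,s_2\}$, and turns $s_3$ and $s_4$ into bottom states.
These two were in different groups all along, so $\{s_4\}$ is now a splitter of type (S1).
After applying it we have the blocks $\{s_0\}$, $\{s_1,s_2\}$, $\{s_3,s_5\}$ and $\{s_4\}$, and no splitter is left.
Note that the branching bisimilar states $s_1$ and $s_2$ never shared a group.
\end{example}

\subsection{Correctness}

\begin{invariant}[Equivalent states share a block]\label{inv:main}
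If $s\bis t$, then $[s]=[t]$.
\end{invariant}

Before proving the invariant, we record what it says about matching transitions.

\begin{lemma}\label{lem:match}
Suppose that $\Pi$ satisfies Invariant~\ref{inv:main} and that $s\bis t$.
\begin{enumerate}
\item[(a)] If $s\step{a}s'$ is non-inert, then $t\Rightarrow t'\step{a}t''$ for some $t',t''$ with $[t'']=[s']$.
\item[(b)] If $s\Rightarrow s'$, then $t\Rightarrow t'$ for some $t'\bis s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Definition~\ref{def:bb} to a transition $s\step{a}s'$.
In case (i) we have $[s']=[t]=[s]$, so the transition is inert.
In case (ii) we have $t\bis t'$, so by the stuttering property the path from $t$ to $t'$ stays in $[t]$.
Thus $t\Rightarrow t'\step{a}t''$ with $t''\bis s'$, and (a) follows.
If $s\step{a}s'$ is inert, then in case (ii) also $t'\step{a}t''$ is inert.
So in both cases $t$ has an inert path to a state equivalent to $s'$, and (b) follows by induction on the length of the path.
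\end{proof}

\begin{proof}[Proof of Invariant~\ref{inv:main}]
The invariant holds for $\Pi=\{S\}$.
Assume that it holds before $B$ is split by $X$.
We must show that every state equivalent to a state of $R$ lies in $R$.
By Lemma~\ref{lem:match}(b), it suffices to show that $x\in X$ and $x\bis t$ imply $t\in R$.

In case (S2), $x$ has a transition in the non-inert slice $T$.
By Lemma~\ref{lem:match}(a), $t\Rightarrow t'$ for a state $t'$ with a transition in the same slice.
Then $t'\in X$, so $t\in R$.

In case (S1), choose a bottom state $b$ with $t\Rightarrow b$.
By Lemma~\ref{lem:match}(b), $x$ has an inert path to a state equivalent to $b$.
As $x$ is a bottom state, this path is empty, so $x\bis b$.
Neither $x$ nor $b$ has an inert transition, so Lemma~\ref{lem:match}(a), used in both directions, gives $\sig(x)=\sig(b)$.
Then $b\in X$, so $t\in R$.
\end{proof}

\begin{theorem}\label{thm:correct}
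Algorithm~\ref{alg:main} stops after at most $n-1$ iterations, and the blocks are then the classes of $\bis$.
\end{theorem}
\begin{proof}
Each iteration adds a block, which bounds the number of iterations.
By Invariant~\ref{inv:main}, it remains to show that lying in the same final block is a branching bisimulation.
Let $[s]=[t]$ and $s\step{a}s'$.
If this transition is inert, clause (i) holds.
Otherwise, as no slice is uncovered, $(a,[s'])$ is in the signature of some bottom state of $[s]$.
As $[s]$ has only one bottom group, it is in the signature of every bottom state of $[s]$.
Choosing a bottom state $t'$ with $t\Rightarrow t'$ gives clause (ii).
\end{proof}

\subsection{Complexity}

We work on a random access machine, under the same two conventions as \cite{JGKW19}.
The transitions can be bucket sorted by action in $O(m)$ time, which lets us renumber the actions that occur as $1,\dots,\ell$ with $\ell\le m$.
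Furthermore $n\le m+1$, as is the case when all states are reachable from an initial state.
We read $\log n$ as $\max(1,\log_2 n)$.

\begin{theorem}\label{thm:main}
The branching bisimilarity classes of an LTS can be computed deterministically in $O(m\log n)$ time and $O(m)$ space.
Without the convention $n\le m+1$, the bounds are $O((m+n)\log n)$ and $O(m+n)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:contract} and Theorem~\ref{thm:correct}, Algorithm~\ref{alg:main} yields these classes.
The contraction is computed in $O(m+n)$ time with Tarjan's algorithm \cite{Tar72} and a radix sort to remove duplicate transitions.
It increases neither $m$ nor $n$.
Lemmas~\ref{lem:split} and~\ref{lem:update} below establish the other time budgets in Algorithm~\ref{alg:main} and the space bound.

Each time a state belongs to $N$, the size of its block is at least halved, so this happens at most $\log_2 n$ times.
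A state belongs to $\New$ at most once.
Summing over all iterations gives
\[
\sum\bigl(w(N)+w(\New)\bigr)\le(\log_2 n+1)\,w(S)=O((m+n)\log n).\qedhere
\]
\end{proof}

\section{Splitting blocks}\label{sec:split}

The procedure $\Split$ reads the following data, whose upkeep is the subject of Section~\ref{sec:impl}.
Every block, group and slice has a list of its elements and knows its size.
Every state points to its block and group, and every transition to its slice.
A state $s$ has lists of its incoming and outgoing transitions, and stores the number $\inert(s)$ of its outgoing inert transitions.
A block $B$ has a list $L(B)$ of its bottom groups.

A splitter $X$ is given by its group in case (S1) and by its slice $T$ in case (S2).
In both cases we can do the following.
\begin{itemize}
\item List $X$ in $O(w(X))$ time, by traversing the group or the slice.
\item List $\Bottom(B)\setminus X$ in time linear in its size, by traversing the groups in $L(B)$ other than $X$.
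\item Test whether $t\in X$ in $O(w(\{t\}))$ time, by looking at the group of $t$ or at the slices of its outgoing transitions.
\end{itemize}

Algorithm~\ref{alg:split} runs two backward searches, one for each of the sets in \eqref{eq:RU}.
They take turns executing one machine instruction each, also while listing their initial sets and while testing $t\in X$.
Each search keeps its own set, as a queue with a membership flag per state, and its outer loop also visits the states added along the way.
The counters $c(t)$ are zero between calls.
Inert transitions into $s$ are found by scanning all transitions into $s$.

\begin{algorithm}[ht]
\caption{$\Split(B,X)$}\label{alg:split}
Run the following searches in lockstep until one of them finishes.

\medskip
\noindent
\begin{tabular}{@{}p{0.42\linewidth}|p{0.52\linewidth}@{}}
$R':=X$ & $U':=\Bottom(B)\setminus X$\\
\textbf{for all} $s\in R'$ \textbf{do} & \textbf{for all} $s\in U'$ \textbf{do}\\
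\quad\textbf{for all} inert $t\step{\tau}s$ \textbf{do} & \quad\textbf{for all} inert $t\step{\tau}s$ \textbf{do}\\
\qquad\textbf{if} $t\notin R'$ \textbf{then} add $t$ to $R'$ & \qquad $c(t):=c(t)+1$\\
 & \qquad\textbf{if} $c(t)=\inert(t)$ \textbf{then}\\
 & \qquad\quad\textbf{if} $t\notin X$ \textbf{then} add $t$ to $U'$
\end{tabular}

\medskip
\noindent
Let $Z$ be the set found by the search that finished.
Let $N:=Z$ if $|Z|\le|B|/2$, and $N:=B\setminus Z$ otherwise.
Reset the flags and counters that were written, and return $N$.
\end{algorithm}

\begin{lemma}\label{lem:split}
The call $\Split(B,X)$ returns a set $N\in\{R,U\}$ with $|N|\le|B|/2$ in $O(w(N)+w(\New))$ time.
\end{lemma}
\begin{proof}
Consider each search as if it ran to completion.
The left one is an ordinary backward search from $X$, and computes $R$ in $O(w(R))$ time.

A state of $B$ lies in $U$ exactly if it is not in $X$ and all its inert successors lie in $U$.
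The right search applies this rule, at the start for the bottom states, and for any other state as soon as its last inert successor has been visited.
So $U'\subseteq U$ throughout, and by induction on the length of the longest inert path from a state, every state of $U$ is added.
Apart from the tests $t\notin X$, this takes $O(w(U))$ time.

Each state is tested at most once.
A state that passes the test lies in $U$.
A state that fails it lies in $X\subseteq R$, has an inert successor, and has all its inert successors in $U$.
The split therefore makes it a bottom state, that is, it belongs to $\New$.
So the right search takes $O(w(U)+w(\New))$ time in all.

In lockstep, the searches take $O(\min\{w(R),\,w(U)+w(\New)\})$ time.
This is $O(w(N)+w(\New))$, whichever of $R$ and $U$ is returned.
The rest is dominated by the time already spent: the flags and counters are reset from a log of the writes, and $B\setminus Z$ is computed, by scanning $B$, only if $|B|<2|Z|$.
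\end{proof}

\section{Implementation details}\label{sec:impl}

\subsection{Implementation of data types}

\paragraph{Partitions.}
We store four partitions: $\Pi$, the partition $\Gamma$ into groups, the partition $\Sigma$ into slices, and the partition $\Phi$ into \emph{fans}.
A fan is a maximal non-empty set of transitions with the same source state, action and target block.
Fans play the part of the counters of Paige and Tarjan.

In each partition, a class is a record holding its size and a doubly linked list of its elements, and each element points to its class.
The only operation is $\refine(P,Z)$, where $Z$ is a list of distinct elements.
It moves each $z\in Z$ from its class $K$ to a fresh companion class of $K$, which is created when first needed in this call.
Afterwards, two elements share a class exactly if they did before and $Z$ contains both or neither.
In a second pass over $Z$, the operation clears the companion pointers and returns the elements whose former class is still non-empty, that is, was not contained in $Z$.
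All this takes $O(|Z|)$ time.

\paragraph{Counters and lists.}
Besides $\inert(s)$ for each state, we store for each slice $T$ the number $\cover(T)$ of its transitions whose source $s$ has $\inert(s)=0$.
Whenever $\refine$ moves a transition between slices, it adjusts the two affected numbers in constant time.
A slice is uncovered exactly if it is non-inert and $\cover(T)=0$.

Besides the lists $L(B)$, we store a list $W_1$ of the blocks with $|L(B)|\ge2$ and a list $W_2$ of the uncovered slices.
These lists are doubly linked and know their lengths, and each listed record points to its list and its position in it.
A splitter exists exactly if $W_1$ or $W_2$ is non-empty, and then one is found in constant time.

To \emph{file} a group or slice, remove it from the list that holds it, if any, and free it if it is empty.
Otherwise, inspect one of its elements and, for a slice, its counter.
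Insert a bottom group into the list $L$ of its block, and an uncovered slice into $W_2$.
Whenever a list $L(B)$ changes, correct the membership of $B$ in $W_1$.
Filing takes constant time.

\subsection{Updating after a split}

Algorithm~\ref{alg:update} updates these data.
A group or slice is \emph{touched} if, during the call, it is created, loses an element or has its counter changed.
Touched records are collected in a list without repetitions.
Empty groups and slices are freed on the last line, and empty fans as soon as $\refine$ returns.

\begin{algorithm}[ht]
\caption{$\update(B,N)$, where $M$ denotes $B\setminus N$}\label{alg:update}
\begin{algorithmic}[1]
\State $\refine(\Pi,N)$ \Comment{$M$ keeps the record of $B$}
\State $\refine(\Sigma,\In(N))$; \ $\refine(\Sigma,\Out(N))$\label{l:slices}
\State $\refine(\Gamma,N)$\label{l:groupsN}
\ForAll{actions $a$ that occur in $\In(N)$}\label{l:actions}
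  \State $E_a:=$ the set of $a$-transitions in $\In(N)$
  \State $F_a:=\refine(\Phi,E_a)$\label{l:fans}
  \State $\refine(\Gamma,\src(E_a))$; \ $\refine(\Gamma,\src(F_a))$\label{l:groups}
\EndFor
\ForAll{$s\step{\tau}s'$ with one end in $N$ and the other in $M$}\label{l:cut}
  \State $\inert(s):=\inert(s)-1$
  \If{$\inert(s)=0$}
    \State for each transition leaving $s$, add $1$ to $\cover(T)$ for its slice $T$\label{l:cover}
  \EndIf
\EndFor
\State File all touched groups and slices\label{l:file}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:update}
The data can be set up for $\Pi=\{S\}$ in $O(m+n)$ time.
If they are correct before the call $\update(B,N)$, they are correct for the refined partition after it, and the call takes $O(w(N)+w(\New))$ time.
The space used is $O(m+n)$.
\end{lemma}
\begin{proof}
\emph{Initialisation.}
Partition the transitions by action to obtain $\Sigma$.
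Start with $\Gamma=\{S\}$ and with $\Phi$ partitioned by source.
For each slice $T$, call $\refine(\Phi,T)$ and $\refine(\Gamma,\src(T))$.
Then compute the counters and file all groups and slices.
This takes $O(m+n)$ time.

\emph{Partitions.}
The new block of a state determines, and is determined by, its old block and whether it lies in $N$.
Hence Lines~\ref{l:slices} and~\ref{l:fans} produce the new slices and fans.

The old fan of a transition $s\step{a}s'$ in $E_a$ consists of all $a$-transitions from $s$ into $B$.
So $\src(F_a)$ is the set of states with $a$-transitions into both $N$ and $M$.
The new signature of a state $s$ therefore arises from the old one by replacing each pair $(a,B)$ with
\[
\begin{cases}
(a,M) & \text{if } s\notin\src(E_a),\\
(a,N) & \text{if } s\in\src(E_a)\setminus\src(F_a),\\
(a,M)\text{ and }(a,N) & \text{if } s\in\src(F_a),
\end{cases}
\]
where $E_a=F_a=\emptyset$ if $a$ does not occur in $\In(N)$.
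Conversely, the new signature determines the old one, as well as membership of $s$ in each $\src(E_a)$ and $\src(F_a)$.
So two states share a new group exactly if they shared an old group and none of the sets $N$, $\src(E_a)$, $\src(F_a)$ separates them.
This is what Lines~\ref{l:groupsN} and~\ref{l:groups} compute.

\emph{Counters.}
Line~\ref{l:cut} ranges over exactly the transitions that cease to be inert.
So $\inert$ is updated correctly, Line~\ref{l:cover} is executed once for each state of $\New$, and $\cover$ is updated correctly as well.

\emph{Lists.}
Touched records are filed on Line~\ref{l:file}, when the partitions and counters are already correct.
An untouched group has no state in $N$ and no transition into $N$.
Its states keep their block record and their inert transitions, so it need not be filed again.
An untouched slice has no transition incident with $N$.
It keeps its inertness and its counter, so it need not be filed again either.

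\emph{Time and space.}
The sets $E_a$ are obtained in $O(|\In(N)|)$ time with one global array of buckets indexed by action, together with a list of the buckets in use.
Line~\ref{l:actions} runs through this list, and the buckets are emptied afterwards.
Repeated sources are removed with a flag per state.
The arguments of all calls to $\refine$ have total size $O(w(N))$, and the transitions on Line~\ref{l:cut} are found by scanning $\In(N)$ and $\Out(N)$.
Line~\ref{l:cover} takes $O(w(\New))$ time in total.
Each move of an element and each change of a counter touches at most two records, so Line~\ref{l:file} takes $O(w(N)+w(\New))$ time.

Between calls all classes are non-empty, so there are $O(m+n)$ records.
A call creates $O(w(N))$ further ones.
The working storage of $\Split$ and $\update$ is also $O(m+n)$.
\end{proof}

\end{document}
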